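# Exact Error Exponents for Many Messages on the Gaussian Channel with Active Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the Gaussian channel with an active Gaussian feedback link, with an expected power constraint on the forward link and an almost-sure constraint on the feedback link. Kim, Lapidoth, and Weissman showed that a feedback link of signal-to-noise ratio $F$ adds at most $2\sqrt{F(1+F)}$ to the reliability function. We strictly improve this bound at every rate and determine the optimal exponent in three regimes. For every finite number of messages it is the value of a finite-dimensional geometric problem. As the rate tends to zero it has an explicit limit, valid for all signal-to-noise ratios. Above the critical rate it equals the sphere-packing exponent plus $2F$, provided that $F$ is below an explicit threshold. This threshold is asymptotically sharp near capacity.

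## 1 Introduction

The subject of this paper is a model of Kim, Lapidoth, and Weissman [1] in which the receiver codes over a noisy feedback link. The transmitter's energy is limited only in expectation, so it can repair any rare failure that it learns about. The receiver's energy is limited for every realization, so its report of a failure may go unnoticed.

Let $P$ and $F$ be the signal-to-noise ratios (SNRs) of the forward and feedback links. For a single bit, [1] places the best exponent between $P/2+2F$ and $P/2+2\sqrt{F(1+F)}$. For a general rate $R$ it gives the upper bound [1, Eq. (13)]

$$E(R)\le E_{\rm NoFB}(R)+2\sqrt{F(1+F)}, \tag{1}$$

where $E_{\rm NoFB}$ is the reliability function without feedback.

The later work on larger message sets that we know of gives coding schemes for neighboring models. Palacio-Baus and Devroye [2] achieve $\frac{M}{M-1}(P+F)$ with $M$ messages when both constraints hold in expectation. They also treat an almost-sure forward constraint, as do Xiang and Kim [3] and Burnashev and Yamamoto [4] for passive feedback. Ben-Yishai and Shayevitz [5] give exponents at positive rates under two expected constraints.

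With more than two messages the receiver faces a conflict. To expose a wrong decision, the feedback signals that acknowledge different messages should be far apart. To report a tie among many messages, it needs one signal that is far from all their acknowledgments, and for this they should be close together. At rate zero we resolve the conflict exactly. At positive rates it leads to a new upper bound, which is tight on an open set of parameters.

Several of our tools are borrowed. The rare high-power retransmission is used in [1] and goes back to Kramer [6]. The erasure rule of Section 7 and its exponent follow Forney [7]. Section 6 adapts the classical sphere-packing and Elias-type list arguments (see [8], [9]). Ramsey's theorem was used for zero-rate codes by Blinovsky [10].

## 2 The Problem Statement and Main Results

We scale both noise variances to one. The message $H$ is uniform on $\{1,\dots,M\}$, and for $k=1,\dots,n$

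$$X_k=f_k(H,Z^{k-1}),\quad Y_k=X_k+N_k,\quad U_k=g_k(Y^k),\quad Z_k=U_k+V_k .$$

The noise samples are independent standard Gaussians, independent of $H$. The decoder outputs $\phi(\mathbf Y)$, and all maps are Borel. We write $\mathbf X=\mathbf f(H,\mathbf Z)$ and $\mathbf U=\mathbf g(\mathbf Y)$. For given $P,F>0$ we require

$$\mathsf E\|\mathbf X\|^2\le nP,\qquad \|\mathbf g(\mathbf y)\|^2\le nF\quad\text{for all }\mathbf y . \tag{2}$$

Let $p_{\rm e}$ be the probability of error and $\mathsf P_m$ the law given $H=m$. We denote by $E_M$ the supremum of $\limsup-\frac1n\ln p_{\rm e}$ over code sequences with $M$ messages. We define $E(R)$ and $E_{\rm NoFB}(R)$ in the same way, over sequences with $\frac1n\ln M\to R$. All our lower bounds also hold with $\liminf$.

**Finitely Many Messages:** A *constellation* is a list of pairs $(a_m,b_m)$ of vectors in $\mathbb R^d$ with $\frac1M\sum_m\|a_m\|^2\le P$ and $\|b_m\|^2\le F$. Put

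$$\Gamma_1=\min_{m\ne m'}\tfrac12\big(\|a_m-a_{m'}\|^2+\|b_m-b_{m'}\|^2\big),$$

$$\Gamma_2=\min_{a}\ \max_{\hat m,\ \|b\|^2\le F}\ \min_{m\ne\hat m}\ \tfrac12\big(\|a-a_m\|^2+\|b-b_m\|^2\big).$$

For every $M\ge2$,

$$E_M=\max\,\min\{\Gamma_1,\Gamma_2\}, \tag{3}$$

where the maximum is over constellations in $\mathbb R^M$. In particular, with $P_M=MP/(M-1)$ and $\kappa=(13+3\sqrt{17})/48\approx0.5285$,

$$E_M=P_M/4+2F\qquad\text{if }F\le\kappa P_M . \tag{4}$$

**Rate Zero:** For $k\ge2$ and $0\le B\le F$ let

$$h_k(B)=\frac P2\Big(1-\frac1k\Big)+F+\sqrt{F\Big(F-\frac{k-2}{k-1}B\Big)} .$$

Then

$$\lim_{R\downarrow0}E(R)=\lim_{M\to\infty}E_M=E_\infty\triangleq\max_{0\le B\le F}\min\Big\{P+B,\ \inf_{k\ge2}h_k(B)\Big\}. \tag{5}$$

Moreover,

$$E_\infty=\begin{cases}P/4+2F,&F\le\kappa P,\\[2pt] \frac12\big(P+F+\sqrt{F^2+2PF}\big),&F\ge 2P/3.\end{cases} \tag{6}$$

The term $h_k$ corresponds to a tie among $k$ messages. Between the two ranges in (6), every $k\ge3$ is the decisive one for some $F$. For large $F$ we have $E_\infty=P+F-O(1/F)$, so (1) is asymptotically too large by a factor of two. Results (3)–(6) are proved in Sections 4 and 5.

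**Positive Rates:** Let $0<R<C=\frac12\ln(1+P)$ and $s=e^{2R}-1$. Shannon's sphere-packing exponent [8] can be written as

$$E_{\rm sp}(R)=\min_{c>0}\Big\{\tfrac12\big[(\sqrt P-c\sqrt s)^2+c^2-1\big]-\ln c\Big\}. \tag{7}$$

It equals $E_{\rm NoFB}(R)$ for $R\ge R_{\rm cr}=\frac12\ln\big(\frac12+\frac P4+\frac12\sqrt{1+P^2/4}\big)$. Define also

$$E_-(R)=P-\sqrt{\frac{P(1+P)s}{1+s}},\qquad E_+(R)=\frac{P-\sqrt{Ps}}{1+s}.$$

In Section 6 we prove, for all $0<R<C$,

$$E(R)\le E_{\rm NoFB}(R)+F+\sqrt{F(1+F)}, \tag{8}$$

$$E(R)\le\max_{0\le B\le F}\min\Big\{E_+(R)+B,\ E_{\rm sp}(R)+F+\sqrt{F(F-B)}\Big\}. \tag{9}$$

The bound (8) is strictly below (1). In Section 7 we prove, for $R_{\rm cr}\le R<C$,

$$E(R)\ge\min\{E_-(R),\ E_{\rm sp}(R)+2F\}. \tag{10}$$

At these rates, (9) and (10) give

$$\begin{aligned}E(R)&=E_{\rm sp}(R)+2F&&\text{if }2F\le E_-(R)-E_{\rm sp}(R),\\ E(R)&<E_{\rm sp}(R)+2F&&\text{if }2F>E_+(R)-E_{\rm sp}(R).\end{aligned} \tag{11}$$

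Choosing $c^2=(1+P)/(1+s)$ in (7) shows that $E_--E_{\rm sp}\ge C-R$. Hence

$$E(R)=E_{\rm NoFB}(R)+2F\qquad\text{for }R_{\rm cr}\le R\le C-2F .$$

Since $E_+(R)/(C-R)\to1$ as $R\uparrow C$, the ratio of the two thresholds in (11) tends to one.

## 3 Some Preliminaries

Let $\gamma$ be the standard Gaussian density on $\mathbb R^n$. By the chain rule, the density of $(\mathbf Y,\mathbf Z)$ under $\mathsf P_m$ is

$$\gamma\big(\mathbf y-\mathbf f(m,\mathbf z)\big)\,\gamma\big(\mathbf z-\mathbf g(\mathbf y)\big). \tag{12}$$

A message and two noise sequences determine the four signals $\mathbf x,\mathbf y,\mathbf u,\mathbf z$. We call these a *run*. The power constraint controls $\mathbf f(m,\mathbf z)$ only when $\mathbf z$ comes from a run of the same message $m$. Our converses therefore always show the transmitter such a $\mathbf z$, using the following discrete form of Girsanov's change of measure.

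**Lemma 1.** *Let $c>0$, and define $(\mathbf y,\mathbf z)$ from $(\mathbf t,\mathbf v)$ by*

$$y_k=ct_k+\alpha_k(t^{k-1},v^{k-1}),\qquad z_k=v_k+\beta_k(t^k,v^{k-1}),$$

*with $\alpha_k,\beta_k$ Borel. Then for every Borel set $\mathcal S$,*

$$\mathsf P_m\big((\mathbf Y,\mathbf Z)\in\mathcal S\big)=c^n\iint \mathrm I\{(\mathbf y,\mathbf z)\in\mathcal S\}\,\gamma(\mathbf y-\mathbf f(m,\mathbf z))\,\gamma(\mathbf z-\mathbf g(\mathbf y))\,d\mathbf t\,d\mathbf v .$$

*Proof.* Integrate in the order $v_n,t_n,\dots,v_1,t_1$. Each step is an affine substitution in one variable, and the result is the integral of (12) over $\mathcal S$. □

**Lemma 2.** *Suppose each $G_k$ is standard Gaussian and independent of $(A^k,G^{k-1})$. Then*

$$\Pr\big(|\langle\mathbf A,\mathbf G\rangle|>n^{3/4},\ \|\mathbf A\|^2\le nK\big)\le2e^{-\sqrt n/(2K)} .$$

*Proof.* The variable $\exp(\theta\langle\mathbf A,\mathbf G\rangle-\theta^2\|\mathbf A\|^2/2)$ has mean one. Apply Markov's inequality with $\theta=\pm n^{-1/4}/K$. □

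All our schemes end in the same way.

**Lemma 3.** *Consider codes satisfying (2), with $\ln M=O(n)$ and a tentative decision $\hat H$. Suppose the transmitter accepts or rejects on the basis of $(H,\mathbf Z)$, and rejects with probability at most $e^{-n\eta}$ for a fixed $\eta>0$. For large $n$, appending a constant number $\ell$ of channel uses yields codes satisfying (2) with*

$$p_{\rm e}\le\Pr(\text{accept},\ \hat H\ne H)+2\ell e^{-n^2/2}.$$

*Proof.* Represent $H$ by $\ell$ digits from $\{1,\dots,q\}$, where $q=\lceil e^{n\eta/3}\rceil$. After a rejection the transmitter sends the digits multiplied by $2n$. Otherwise it sends zeros. The added expected energy is at most $4\ell n^2q^2e^{-n\eta}\to0$.

The receiver rounds each output to a multiple of $2n$. It keeps $\hat H$ if all the results are zero, and otherwise reads off the digits. Some rounding fails with probability at most $2\ell e^{-n^2/2}$. □

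In the converses we work along a subsequence attaining the $\limsup$. We may assume that $p_{\rm e}$ decays exponentially along it, since otherwise there is nothing to prove.

## 4 Inachievability at Rate Zero

### 4.1 The Upper Bound in (3)

Projecting $a$ onto the convex hull of the $a_m$ does not increase any $\|a-a_m\|$, so the minimum in $\Gamma_2$ is attained in that hull. For each $\hat m$, the vector $b$ matters only through its norm and its inner products with $M-1$ vectors. Thus in every dimension $d\ge M$, the values $\Gamma_1,\Gamma_2$ depend only on the Gram matrices of $(a_m)$ and $(b_m)$. They are continuous in the constellation, so the maximum in (3) exists. Call it $\Gamma^*$.

Drive the runs $(\mathbf X_m,\mathbf Y_m,\mathbf U_m,\mathbf Z_m)$ of all $M$ messages by the *same* noise $(\mathbf N,\mathbf V)$. Fix $\epsilon>0$. Let $\Lambda$ be a finite set of probability vectors on the messages that contains the point masses and is $\epsilon$-dense in $\ell_1$. For $\lambda\in\Lambda$ put

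$$\mathbf X^\lambda=\sum_j\lambda_j\mathbf X_j,\qquad \mathbf Y^\lambda=\mathbf X^\lambda+\mathbf N,\qquad\mathbf U^\lambda=\mathbf g(\mathbf Y^\lambda).$$

Lemma 1, applied to $(\mathbf Y^\lambda,\mathbf Z_m)$, gives

$$\mathsf P_m(\text{error})=\mathsf E\big[L_{\lambda,m}\,\mathrm I\{\phi(\mathbf Y^\lambda)\ne m\}\big], \tag{13}$$

where

$$-\ln L_{\lambda,m}=\tfrac12\|\mathbf X^\lambda-\mathbf X_m\|^2+\tfrac12\|\mathbf U^\lambda-\mathbf U_m\|^2+\langle\mathbf N,\mathbf X^\lambda-\mathbf X_m\rangle+\langle\mathbf V,\mathbf U_m-\mathbf U^\lambda\rangle .$$

Let $\mathcal G$ be the event that $\frac1M\sum_m\|\mathbf X_m\|^2\le(n+1)P$, that all $M$ runs are decoded correctly, and that all the inner products above are at most $n^{3/4}$. The first condition has probability at least $1/(n+1)$ by Markov's inequality. Lemma 2 and the exponential decay of $p_{\rm e}$ then give $\Pr(\mathcal G)\ge1/(2n)$ for large $n$.

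On $\mathcal G$, the pairs $(\mathbf X_m,\mathbf U_m)/\sqrt{n+1}$ form a constellation, so one of two cases occurs.

- If $\Gamma_1\le\Gamma^*$, take a minimizing pair $m\ne m'$ and let $\lambda$ be the point mass at $m'$. Then $\mathbf U^\lambda=\mathbf U_{m'}$ and $\phi(\mathbf Y^\lambda)=m'\neq m$.
- If $\Gamma_2\le\Gamma^*$, take $\lambda\in\Lambda$ approximating the weights of a minimizing $a$. Apply the definition of $\Gamma_2$ with $\hat m=\phi(\mathbf Y^\lambda)$ and $b=\mathbf U^\lambda/\sqrt{n+1}$ to obtain $m\ne\hat m$.

In both cases

$$\sum_{\lambda,m}L_{\lambda,m}\,\mathrm I\{\phi(\mathbf Y^\lambda)\ne m\}\ge e^{-n(\Gamma^*+O(\epsilon))-o(n)},$$

with constants depending only on $M,P,F$. By (13), the left side has expectation $|\Lambda|Mp_{\rm e}$. Letting $n\to\infty$ and then $\epsilon\to0$ proves $E_M\le\Gamma^*$.

### 4.2 The Upper Bound in (5)

First, $E(R)\le E_M$ for all $R>0$ and all $M$. Indeed, in a code of rate $R$ at least a fraction $1/(2n+2)$ of the messages have conditional expected energy at most $(n+1)P$ and conditional error probability at most $(2n+2)p_{\rm e}$. Keep $M$ of them and append an idle symbol.

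It remains to show that $\limsup_M E_M\le E_\infty$. Fix $\epsilon>0$ and an integer $K$, and take a maximizing constellation with $M$ large. At least a fraction $\epsilon/(P+\epsilon)$ of the indices satisfy $\|a_m\|^2\le P+\epsilon$. By Ramsey's theorem there are $K$ of these, and numbers $A,B\ge0$, such that all distinct pairs among them satisfy

$$\tfrac12\|a_m-a_{m'}\|^2\in[A,A+\epsilon],\qquad\tfrac12\|b_m-b_{m'}\|^2\in[B,B+\epsilon].$$

For any $j$ vectors $w_i$ with centroid $\bar w$,

$$\frac1j\sum_i\|w_i\|^2-\|\bar w\|^2=\frac1{2j^2}\sum_{i,i'}\|w_i-w_{i'}\|^2 . \tag{14}$$

Hence $A(1-1/K)\le P+\epsilon$ and $B(1-1/K)\le F$.

Choose $k\ge2$ of the $K$ indices, and let $a$ be the centroid of their $a_m$. Identity (14), with the origin moved to $a_m$, gives $\|a-a_m\|^2=A(1-1/k)+O(\epsilon)$ for each of them. Given any $\hat m$ and $b$, select $k-1$ of these indices different from $\hat m$. By (14), the centroid $\bar b$ of their $b_m$ satisfies $\|\bar b\|^2\le F-\frac{k-2}{k-1}B$. The average of $\frac12\|b-b_m\|^2$ over them is at most $F+\sqrt F\|\bar b\|$. Therefore, for all $2\le k\le K$,

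$$\Gamma_1\le A+B+2\epsilon,\qquad\Gamma_2\le\frac A2\Big(1-\frac1k\Big)+F+\sqrt{F\Big(F-\frac{k-2}{k-1}B\Big)}+O(\epsilon).$$

Let $\epsilon\to0$ and $K\to\infty$ along a sequence on which $(A,B)$ converges. The limit satisfies $A\le P$ and $B\le F$, and the claim follows.

## 5 Achievability at Rate Zero

### 5.1 A Building Block

**Lemma 4.** *Given $K,\rho>0$ and $0<\Gamma'<\Gamma$, there is $R_0>0$ with the following property. Suppose that for each large $n$ we have a dimension $d\le n/2$, at most $e^{nR_0}$ unit vectors $e_i\in\mathbb R^d$, a constellation in $\mathbb R^d$ with $M\le e^{nR_0}$, and a rule $a\mapsto(\hat m(a),b(a))$ on the convex hull of the $a_m$, such that:*

1. *$\Gamma_1\ge\Gamma$, and $\|a_m-a_{m'}\|\ge\rho$ for $m\ne m'$;*
2. *$\|b(a)\|^2\le F$, and $\|a-a_m\|^2+\|b(a)-b_m\|^2\ge2\Gamma$ for $m\ne\hat m(a)$;*
3. *all the $a_m$, $b_m$, and $b(a)$ lie in $\mathcal K=\{\sum_ic_ie_i:\sum_i|c_i|\le K\}$.*

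*Then the $M$ messages can be sent with exponent at least $\Gamma'$.*

**The Scheme:** Fix a small $0<\delta<\rho/2$ and modify the rule as follows. Within distance $\delta$ of a point $a_{m'}$ it outputs $(m',b_{m'})$. Split the rest of the hull into finitely many Borel cells of diameter at most $\delta$, and on each cell use the value of the rule at one of its points. Condition 2 then holds with $2\Gamma$ replaced by $r^2$, where $r=\sqrt{2\Gamma}-\delta$.

To send $m$, the transmitter sends $\sqrt n\,a_m$ in the first $d$ channel uses. The receiver gets $Y=\sqrt n\,a_m+N$ and projects $Y/\sqrt n$ onto the hull, obtaining $a$. It sets $\hat H=\hat m(a)$ and feeds back $\sqrt n\,b(a)$ in the next $d$ uses. The transmitter gets $Z=\sqrt n\,b(a)+V$ and accepts if

$$|\langle Z/\sqrt n-b_m,e_i\rangle|\le\delta\quad\text{for all }i .$$

The block is padded with zeros to length $n$ and completed by Lemma 3.

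**Analysis:** The defining inequality of the projection onto a convex set gives

$$\langle N,a-a_m\rangle\ge\sqrt n\,\|a-a_m\|^2 . \tag{15}$$

Suppose that $|\langle N,e_i\rangle|\le\sqrt n\,\delta^2/(2K)$ and $|\langle V,e_i\rangle|\le\sqrt n\,\delta$ for all $i$. Since $a-a_m\in2\mathcal K$, (15) gives $\|a-a_m\|\le\delta$. So $b(a)=b_m$ and the transmitter accepts. By the union bound, rejection is exponentially unlikely once $R_0$ is small.

Now suppose that the transmitter accepts although $\hat H\ne m$. As $b_m-b(a)\in2\mathcal K$, acceptance implies

$$\langle V,b_m-b(a)\rangle\ge\sqrt n\,\big(\|b_m-b(a)\|^2-2K\delta\big).$$

Add (15), and shrink the vector $(a-a_m,\,b_m-b(a))$, whose length is at least $r$, to length $r$. This shows that

$$S\triangleq\max\big\{\langle(N,V),w\rangle:\ w\in2\mathcal K\times2\mathcal K,\ \|w\|\le r\big\}\ge\sqrt n\,(r^2-2K\delta).$$

The variable $S$ is an $r$-Lipschitz function of $(N,V)$. The standard bound on Gaussian maxima gives $\mathsf ES\le4K\sqrt{2\ln(2e^{nR_0})}\le8K\sqrt{nR_0}$ for large $n$. By the Gaussian concentration inequality $\Pr(S\ge\mathsf ES+x)\le e^{-x^2/(2r^2)}$, $x\geq0$,

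$$\Pr(\text{accept},\ \hat H\ne H)\le\exp\Big(-n\,\frac{(r^2-2K\delta-8K\sqrt{R_0})^2}{2r^2}\Big).$$

The exponent exceeds $\Gamma'$ if first $\delta$ and then $R_0$ are chosen small enough. □

To complete the proof of (3), take a maximizing constellation and perturb it slightly so that the $a_m$ are distinct. Apply Lemma 4 with the standard basis of $\mathbb R^M$ and a rule that attains the maximum in $\Gamma_2$.

### 5.2 Exact Ties Are the Worst Case

**Lemma 5.** *Let $\lambda,\mu$ be probability vectors on the messages, with $\lambda_{\hat m}=\max_m\lambda_m$ and $\mu_{\hat m}=0$. For $0\le B\le F$,*

$$\frac P2\big(1+\|\lambda\|^2-2\langle\lambda,\mu\rangle\big)+F+\sqrt{F(F-B+B\|\mu\|^2)}\ \ge\ \inf_{k\ge2}h_k(B). \tag{16}$$

*Proof.* Choose $t>0$ with $\sum_m(\mu_m-t)^+=t$. Define a probability vector $\nu$ by $\nu_{\hat m}=t$ and $\nu_m=\min\{\mu_m,t\}$ otherwise, and put $p=\|\nu\|^2$. We have

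$$\langle\lambda,\nu-\mu\rangle=\sum_m(\mu_m-t)^+(\lambda_{\hat m}-\lambda_m)\ge0,$$

so

$$2\langle\lambda,\mu\rangle-\|\lambda\|^2\le2\langle\lambda,\nu\rangle-\|\lambda\|^2\le p . \tag{17}$$

Let $j\ge1$ be the number of entries of $\mu$ exceeding $t$. They sum to $(j+1)t$, so $k=\lfloor1/t\rfloor\ge j+1\ge 2$. By the Cauchy–Schwarz inequality,

$$\|\mu\|^2-p\ge\frac{(j+1)^2t^2}{j}-(j+1)t^2=\frac{j+1}{j}\,t^2\ge\frac{kt^2}{k-1}. \tag{18}$$

Let $\omega$ be the increasing function on $(0,1/2]$ that interpolates linearly between the values $\omega(1/i)=1/(i(i-1))$, $i\ge2$. On $[\frac1{k+1},\frac1k]$ it equals $(2x-1/k)/(k-1)$. Put $\xi=1-kt\in[0,\frac1{k+1})$. The entries of $\nu$ are at most $t$, so

$$p\le\bar p\triangleq kt^2+\xi^2\in\big[\tfrac1{k+1},\tfrac1k\big].$$

Also $2\bar p-1/k-kt^2=\xi\big((2k+1)\xi-2\big)/k\le0$. Thus $\omega(p)\le\omega(\bar p)\le kt^2/(k-1)$, and (18) gives $\|\mu\|^2\ge p+\omega(p)$.

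With (17), this bounds the left side of (16) from below by

$$\frac P2(1-p)+F+\sqrt{F\big(F-B+B(p+\omega(p))\big)}.$$

This expression is concave in $p$ on each interval $[\frac1{i+1},\frac1i]$, and it equals $h_i(B)$ at $p=1/i$. □

### 5.3 The Lower Bound in (5)

Fix $0\le B<F$ and a small $\epsilon>0$, and let $d=\lfloor n/2\rfloor$. For all sufficiently small $R>0$ there are $M=\lceil e^{nR}\rceil$ unit vectors $e_m\in\mathbb R^d$, orthogonal to a unit vector $e_0$, with $|\langle e_m,e_{m'}\rangle|\le\epsilon$ for $m\ne m'$. Normalized random sign vectors will do, by Hoeffding's inequality. Put

$$a_m=\sqrt P\,e_m,\qquad b_m=\sqrt{F-B}\,e_0+\sqrt B\,e_m .$$

Then $\Gamma_1\ge(1-\epsilon)(P+B)$.

Given $a$ in the hull, write $a=\sum_m\lambda_ma_m$ and let $\hat m(a)$ maximize $\lambda_m$. Over probability vectors $\mu$ vanishing at $\hat m(a)$, minimize

$$T(\mu)=\sum_m\mu_m\tfrac12\|a-a_m\|^2+F+\sqrt F\,\Big\|\sum_m\mu_mb_m\Big\| .$$

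Let $\mu^*$ be a minimizer and $\bar b=\sum_m\mu^*_mb_m$. Since $\|\bar b\|\ge\sqrt{F-B}>0$, we may set $b(a)=-\sqrt F\,\bar b/\|\bar b\|$. For $m\ne\hat m(a)$, the derivative of $T$ at $\mu^*$ toward the point mass at $m$ is nonnegative. This says exactly that

$$\tfrac12\|a-a_m\|^2+\tfrac12\|b(a)-b_m\|^2\ge T(\mu^*).$$

Now $\|\sum_m c_me_m\|^2\ge\sum_m c_m^2-\epsilon(\sum_m|c_m|)^2$, so Lemma 5 gives

$$T(\mu^*)\ge\inf_kh_k(B)-2P\epsilon-F\sqrt\epsilon .$$

Condition 3 of Lemma 4 holds with $K=\sqrt P+2F/\sqrt{F-B}$. Applying that lemma and letting $\epsilon\to0$,

$$\liminf_{R\downarrow0}E(R)\ge\min\{P+B,\ \inf_kh_k(B)\}.$$

The right side is continuous in $B$ on $[0,F]$. Together with Section 4.2 this proves (5).

### 5.4 A Proof of (6) and (4)

By homogeneity take $P=1$. Always $E_\infty\le h_2=\frac14+2F$. If $F\le3/8$, the choice $B=0$ gives equality.

A number $E\ge1$ is at most $E_\infty$ if and only if $E-1\le F$ and $h_k(E-1)\ge E$ for all $k$. Solving for $F$ turns these conditions into

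$$F\ge\sup_{k\ge2}\psi_E(1/k),\qquad\psi_E(t)=\frac{(1-t)(2E-1+t)^2}{4(E-t^2)} .$$

(The condition $E-1\le F$ is included, since $\psi_E(0)>E-1$.) On $[0,\frac12]$ the derivative $\psi_E'$ has the sign of

$$Q_E(t)=E(3-2E)+(E-2)t+(1-2E)t^2+t^3 .$$

If $E\ge3/2$, then $Q_E\le0$ and the supremum is $\psi_E(0)=(2E-1)^2/(4E)$. This increases in $E$ and equals $2/3$ at $E=3/2$. Inverting it gives the second line of (6).

If $1\le E<3/2$, then $Q_E$ is strictly decreasing, so $\psi_E$ is unimodal. The supremum is then attained at $k=2$ exactly when $\psi_E(\frac12)\ge\psi_E(\frac13)$, that is, when $E\le(19+3\sqrt{17})/24$. Since $\psi_E(\frac12)=(E-\frac14)/2$, this gives the first line of (6). Moreover $Q_1(1/k)>0>Q_{3/2}(1/k)$, so each $k$ is the unique maximizer for some $E$.

For (4), use the constellation of Section 5.3 with orthonormal vectors and with $P_M$ in place of $P$. Subtracting the centroid from the $a_m$ brings their energy to $P$. By (3) and (6), $E_M\ge P_M/4+2F$ when $F\le\kappa P_M$. Conversely, by (14) every constellation has a pair with $\|a_m-a_{m'}\|^2\le2P_M$. Its midpoint shows that $\Gamma_2\le P_M/4+2F$.

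## 6 Inachievability at Positive Rates

### 6.1 Some Definitions

Fix $0<\alpha<\sqrt{s/P}$, and let $c$ be the minimizer in (7). A run with forward noise $\mathbf w$ and feedback noise $\mathbf v$ is *good* if it is decoded correctly, if $\|\mathbf x\|^2\le(n+1)P$, and if each of

$$\|\mathbf w\|^2-n,\quad\|\mathbf v\|^2-n,\quad\langle\mathbf w,\mathbf x\rangle,\quad\langle\mathbf v,\mathbf u\rangle,\quad\big\langle\mathbf v,\mathbf g\big(c(\alpha\mathbf x+\mathbf w)\big)\big\rangle$$

is at most $n^{3/4}$ in absolute value. Lemma 2 applies to all three inner products. (In the last one, the $k$th coordinate of the second factor involves $\mathbf v$ only through $v^{k-1}$.) Arguing as in Section 4.1, and using the chi-square tail bound, we get for large $n$

$$\frac1M\sum_m\mathsf P_m(\text{good})\ge\frac1{2n}. \tag{19}$$

All the $o(n)$ terms below are uniform over good runs.

### 6.2 A Proof of (8)

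Let $\mathbf T$ be a standard Gaussian vector independent of the run of $m$. Condition on the forward noise of that run and apply Lemma 1 to $(\mathbf X_m+\mathbf T,\mathbf Z_m)$. After averaging,

$$\mathsf P_m(\text{error})=\mathsf E\Big[\frac{\gamma(\mathbf Z_m-\mathbf g(\mathbf X_m+\mathbf T))}{\gamma(\mathbf V)}\,\mathrm I\{\phi(\mathbf X_m+\mathbf T)\ne m\}\Big].$$

A good run has $\|\mathbf Z_m\|^2\le n(1+F)+o(n)$. By (2) and the triangle inequality, the ratio is then at least $e^{-nD-o(n)}$ for every $\mathbf T$, where

$$D=\tfrac12\big[(\sqrt{1+F}+\sqrt F)^2-1\big]=F+\sqrt{F(1+F)} .$$

By (19), at least $M/(4n)$ messages have $\mathsf P_m(\text{good})\ge1/(4n)$. Each of them therefore has a good run whose input $\mathbf x_m$ satisfies

$$\Pr\big(\phi(\mathbf x_m+\mathbf T)\ne m\big)\le4n\,e^{nD+o(n)}\,\mathsf P_m(\text{error}).$$

With one zero appended, these inputs form a code without feedback. Its power is at most $P$, its rate tends to $R$, and its error probability is at most $e^{nD+o(n)}p_{\rm e}$. This proves (8).

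### 6.3 A Proof of (9)

For $(\mathbf t,\mathbf v)\in\mathbb R^{2n}$ and each $m$, let $(\mathbf x_m,\mathbf y_m,\mathbf u_m,\mathbf z_m)$ be the run of $m$ with feedback noise $\mathbf v$ and forward noise

$$\mathbf w_m=\mathbf t-\alpha\mathbf x_m .$$

This defines the run recursively, because the $k$th input depends only on earlier noise samples. Let $\mathcal L=\mathcal L(\mathbf t,\mathbf v)$ be the list of messages whose runs are good.

**The list is long.** By Lemma 1 and (19),

$$\frac1M\iint\sum_{m\in\mathcal L}\gamma(\mathbf w_m)\gamma(\mathbf v)\,d\mathbf t\,d\mathbf v\ge\frac1{2n}.$$

For $m\in\mathcal L$, both $\gamma(\mathbf w_m)$ and $\gamma(\mathbf v)$ equal $\gamma_0e^{o(n)}$, where $\gamma_0=(2\pi e)^{-n/2}$. If $\mathcal L$ is nonempty, then $\|\mathbf t\|^2\le n(1+\alpha^2P)+o(n)$. This ball has volume at most $\gamma_0^{-1}(1+\alpha^2P)^{n/2}e^{o(n)}$.

The points with $|\mathcal L|\le n$ thus contribute at most $M^{-1}(1+\alpha^2P)^{n/2}e^{o(n)}$, which is exponentially small because $\alpha^2P<s$. With $\Omega=\{|\mathcal L|>n\}$ we conclude that

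$$\frac{\gamma_0^2}{M}\iint_\Omega|\mathcal L|\,d\mathbf t\,d\mathbf v\ge e^{-o(n)} . \tag{20}$$

At a point of $\Omega$, let $\bar{\mathbf u}$ be the average of $\mathbf u_m$ over $\mathcal L$, and let $nB$ be the average of $\|\mathbf u_m-\bar{\mathbf u}\|^2$. Then $B=B(\mathbf t,\mathbf v)$ lies in $[0,F]$, and $\|\bar{\mathbf u}\|^2\le n(F-B)$.

**Errors caused by ties.** Lemma 1, applied to $(c\mathbf t,\mathbf z_m)$ and summed over $m$, gives $\iint_\Omega J_1\le Mp_{\rm e}$, where

$$J_1=c^n\sum_{m\in\mathcal L,\ m\ne\phi(c\mathbf t)}\gamma(c\mathbf t-\mathbf x_m)\,\gamma\big(\mathbf z_m-\mathbf g(c\mathbf t)\big).$$

For $m\in\mathcal L$,

$$\|c\mathbf t-\mathbf x_m\|^2=\|c\mathbf w_m-(1-c\alpha)\mathbf x_m\|^2\le n\big(c^2+(1-c\alpha)^2P\big)+o(n),$$

$$\|\mathbf z_m-\mathbf g(c\mathbf t)\|^2=n+\|\mathbf u_m-\mathbf g(c\mathbf t)\|^2+o(n).$$

The average of $\frac12\|\mathbf u_m-\mathbf g(c\mathbf t)\|^2$ over $\mathcal L$ is at most $nF+\sqrt{nF}\,\|\bar{\mathbf u}\|$. Deleting one message increases it by a factor of at most $1+1/n$. By Jensen's inequality, $J_1\ge\gamma_0^2|\mathcal L|\,e^{-nD_1(B)-o(n)}$ with

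$$D_1(B)=\tfrac12\big[(1-c\alpha)^2P+c^2-1\big]-\ln c+F+\sqrt{F(F-B)} .$$

**Errors that neither terminal notices.** For $m\ne m'$, apply Lemma 1 to $(\mathbf y_{m'},\mathbf z_m)$ and the event $\{\phi(\mathbf Y)=m'\}$. For fixed $m$ these error events are disjoint, and $\phi(\mathbf y_{m'})=m'$ when $m'\in\mathcal L$. Hence $\iint_\Omega J_2\le Mp_{\rm e}$, where

$$J_2=\sum_{m,m'\in\mathcal L,\ m\ne m'}\gamma(\mathbf y_{m'}-\mathbf x_m)\,\gamma(\mathbf z_m-\mathbf u_{m'}).$$

Since $\mathbf w_{m'}-\mathbf w_m=-\alpha(\mathbf x_{m'}-\mathbf x_m)$, we have for $m,m'\in\mathcal L$

$$\|\mathbf y_{m'}-\mathbf x_m\|^2+\|\mathbf y_m-\mathbf x_{m'}\|^2=2n+2(1-\alpha)\|\mathbf x_m-\mathbf x_{m'}\|^2+o(n).$$

Since the two runs share $\mathbf v$,

$$\|\mathbf z_m-\mathbf u_{m'}\|^2=n+\|\mathbf u_m-\mathbf u_{m'}\|^2+o(n).$$

Furthermore, every $m\in\mathcal L$ satisfies

$$\Big\|\mathbf x_m-\frac{\alpha P}{1+\alpha^2P}\,\mathbf t\Big\|^2=\frac{\|\mathbf x_m-\alpha P\mathbf w_m\|^2}{(1+\alpha^2P)^2}\le\frac{nP}{1+\alpha^2P}+o(n).$$

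By (14), the average of $\frac12\|\mathbf x_m-\mathbf x_{m'}\|^2$ over distinct pairs is at most $nP/(1+\alpha^2P)+o(n)$, and that of $\frac12\|\mathbf u_m-\mathbf u_{m'}\|^2$ is $nB+o(n)$. By Jensen's inequality, $J_2\ge\gamma_0^2|\mathcal L|\,e^{-nD_2(B)-o(n)}$ with

$$D_2(B)=\frac{(1-\alpha)P}{1+\alpha^2P}+B .$$

Integrating $J_1+J_2$ over $\Omega$ and using (20),

$$2p_{\rm e}\ge\exp\Big(-n\max_{0\le B\le F}\min\{D_1(B),D_2(B)\}-o(n)\Big).$$

Letting $n\to\infty$ and then $\alpha\uparrow\sqrt{s/P}$ proves (9).

## 7 Achievability at Positive Rates

### 7.1 The Scheme

Let $R_{\rm cr}\le R<C$. Draw $M=\lceil e^{nR}\rceil$ codewords $\mathbf x_m$ independently and uniformly from the sphere of radius $\sqrt{nP}$, and let $\hat H$ be the maximum-likelihood decision. We use Shannon's theorem [8] that, at these rates, the ensemble average of $\Pr(\hat H\ne H)$ is at most $e^{-nE_{\rm sp}(R)+o(n)}$.

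Fix $0<T<E_-(R)$ and $0<\delta<1$. Following [7], the receiver declares ACK if

$$\gamma(\mathbf Y-\mathbf x_{\hat H})\ge e^{nT}\sum_{m\ne\hat H}\gamma(\mathbf Y-\mathbf x_m), \tag{21}$$

and NACK otherwise. Its only nonzero feedback symbol is $U_n=\sqrt{nF}$ for ACK or $U_n=-\sqrt{nF}$ for NACK. The transmitter accepts if $Z_n\ge(1-\delta)\sqrt{nF}$. The scheme ends as in Lemma 3.

### 7.2 Analysis

We first show that NACK is exponentially unlikely over the ensemble. Put $\beta=\sqrt{P(1+P)}$ and $I(\varrho)=-\frac12\ln(1-\varrho^2)$. For $m\ne H$, the cosine $\varrho_m$ of the angle between $\mathbf Y$ and $\mathbf x_m$ has density at most $\sqrt n\,e^{-(n-3)I(\varrho)}$ on $(-1,1)$. Fix $\epsilon>0$. By Markov's inequality and Gaussian tail bounds, the following hold outside an event of exponentially small probability:

$$\sum_{m\ne H}e^{(n-3)(I(\varrho_m)-R)}\le e^{n\epsilon},\qquad\langle\mathbf Y,\mathbf x_H\rangle\ge n(P-\epsilon),$$

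$$\langle\mathbf Y,\mathbf x_m\rangle\le(n-3)\beta\varrho_m+n\epsilon\quad\text{for all }m\ne H .$$

The last line needs only the concentration of $\|\mathbf Y\|$.

Let $\varrho_R=\sqrt{s/(1+s)}$, so that $I(\varrho_R)=R$. Since $I'(\varrho_R)=\sqrt{s(1+s)}$, the number $\theta=\beta/I'(\varrho_R)$ exceeds one. Convexity of $I$ gives $\beta\varrho\le\beta\varrho_R+\theta(I(\varrho)-R)$. Using $\sum_ic_i^\theta\le(\sum_ic_i)^\theta$ for $c_i\ge0$,

$$\sum_{m\ne H}\frac{\gamma(\mathbf Y-\mathbf x_m)}{\gamma(\mathbf Y-\mathbf x_H)}=\sum_{m\ne H}e^{\langle\mathbf Y,\mathbf x_m-\mathbf x_H\rangle}\le e^{-n(P-\beta\varrho_R-(2+\theta)\epsilon)} .$$

As $P-\beta\varrho_R=E_-(R)>T$, for small $\epsilon$ this forces $\hat H=H$ and ACK.

Fix a codebook for which $\Pr(\text{NACK})$ and $\Pr(\hat H\ne H)$ are both at most three times their ensemble averages. Rejection is then exponentially unlikely, as Lemma 3 requires.

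By (21), the posterior probability of a wrong decision given ACK is at most $e^{-nT}$. After a NACK, acceptance requires $V_n\ge(2-\delta)\sqrt{nF}$, an event independent of $(H,\mathbf Y)$. Therefore

$$\Pr(\text{accept},\ \hat H\ne H)\le e^{-nT}+e^{-nE_{\rm sp}(R)+o(n)}\,e^{-n(2-\delta)^2F/2}.$$

Letting $T\uparrow E_-(R)$ and $\delta\downarrow0$ proves (10).

## 8 Summary and Possible Extensions

Under an almost-sure feedback constraint we determined the optimal exponent for every finite number of messages and in the limit of zero rate, at all SNRs. Above the critical rate we showed that feedback adds at most $2F$, and exactly $2F$ when it is weak enough. At every rate we lowered the additive term in (1) to $F+\sqrt{F(1+F)}$.

We have not determined $E(R)$ for $0<R<R_{\rm cr}$, nor for $F$ above the first threshold in (11). A formula valid for all parameters would, by (8) with $F\downarrow0$, also give the low-rate reliability function of the Gaussian channel without feedback, a classical open problem. Two narrower questions are whether $E(R)\le E_{\rm NoFB}(R)+2F$ holds at all rates, and whether the two thresholds in (11) can be made to coincide.
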